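\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\G}{\mathbb G}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title[The limit theorem for discrete quantum groups]
{A variance proof of the limit theorem for discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalantar proved that the convolution powers of an irreducible state on an
infinite discrete quantum group $\G$ tend strongly to zero as operators on
$c_0(\G)$. We give a short elementary proof. It consists of one variance
identity, evaluated at the counit in each of its two tensor legs, and an
orthogonality argument in Hilbert space. It needs no zero--two law, Banach
limit or compactness argument, and it does not assume that the Haar weight is
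a trace.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a discrete quantum group with comultiplication $\Gamma$. For normal
states $\mu,\nu$ on $\ell^\infty(\G)$ and $x\in\ell^\infty(\G)$, put
\[
\mu\star\nu=(\mu\otimes\nu)\Gamma,
\qquad
P_\nu x=x\star\nu=(\id\otimes\nu)\Gamma(x).
\]
Write $\mu^n$ for the $n$th convolution power. The state $\mu$ is
\emph{irreducible} if for every nonzero positive $a\in\ell^\infty(\G)$ there is
$n\ge1$ with $\mu^n(a)>0$.

\begin{theorem}[Kalantar \cite{K}]\label{main}
Let $\G$ be a discrete quantum group with $\ell^\infty(\G)$ infinite
dimensional, and let $\mu$ be an irreducible normal state. Then
$\|x\star\mu^n\|\to0$ for every $x\in c_0(\G)$.
\end{theorem}

\subsection*{Previous work}
For groups this is the concentration function problem. Hofmann and Mukherjea
\cite{HM} solved it for a class of noncompact groups that includes the infinite
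discrete ones. Jaworski, Rosenblatt and Willis \cite{JRW} solved it for all
noncompact locally compact groups. Kalantar later treated duals of locally
compact groups by reduction to the classical case \cite{K2}.

The only earlier proof of Theorem~\ref{main} that I know is the original one
\cite{K}. It has three parts.
\begin{enumerate}
\item[(a)] The noncommutative zero--two law of Neshveyev and Tuset
\cite[Proposition 2.12]{NT} gives $k$ with $\|\mu^{n+k}-\mu^n\|\to0$.
\item[(b)] A Banach limit, a maximum principle and a density argument give a
subnet of $(\mu^n)$ that tends weak$^*$ to zero.
\item[(c)] States $\omega_n$ norming $x\star\mu^n$ are chosen, and a weak$^*$
cluster point of $\omega_n\star\mu^n$ along that subnet yields a contradiction.
\end{enumerate}
There are related results on fixed points of $P_\mu$ for noncompact quantum
groups. These vanish in $C_0(\G)$ \cite{KNR} and, when the Haar weight is a
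trace, in $L^p(\G)$ for $p<\infty$ \cite{K3}; see also \cite{NSSS}. None of the
results above is used below.

\subsection*{What is new}
The contribution is a simpler proof of Theorem~\ref{main} in full generality.
Parts (a) and (b) are replaced by the two inequalities of Lemma~\ref{var}, which
come from expanding a single square. Part (c) is replaced by the one-line bound
\eqref{norm}. Only the basic structure (F1)--(F3) below is quoted.
Section~\ref{extra}, which is not needed for Theorem~\ref{main}, shows that the
argument also works under a hypothesis weaker than irreducibility.

Hilbert space methods for convolution powers on groups are classical
\cite{DL,LW}. The orthogonality argument in Step~1 is the one in F.~Riesz's proof
of the mean ergodic theorem. Step~2 is the usual argument for asymptotic
regularity of averaged maps; compare \cite{BP}. Expanding a square is the
standard proof of the Schwarz inequality, and a similar expansion is applied to
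fixed points in \cite[Section 2]{NSSS}. The idea of using an atom of $\mu^k$ at
the counit is already in \cite{K}.

\section{Setting}

Write $M=\ell^\infty(\G)$ and $|y|^2=y^*y$. We use the following basic structure
of a discrete quantum group; see \cite{VD,KV}.
\begin{enumerate}
\item[(F1)] $M$ is the $\ell^\infty$-direct sum of full matrix algebras
$p_\alpha M$, $\alpha\in A$, and $\Gamma\colon M\to M\mathbin{\bar\otimes}M$ is a
coassociative unital normal $*$-homomorphism. The algebra $c_0(\G)$ is the norm
closure of the algebraic direct sum $c_{00}(\G)$.
\item[(F2)] The counit $\eps$ is a normal character of $M$ with
$(\eps\otimes\id)\Gamma=(\id\otimes\eps)\Gamma=\id$. Its support is a central
projection $e$ with $ae=\eps(a)e$ for all $a\in M$.
\item[(F3)] The right Haar weight $\psi$ is normal, faithful, and finite on each
block. It satisfies $\psi(P_\nu a)=\psi(a)$ for every normal state $\nu$ and
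every $a\ge0$ with $\psi(a)<\infty$. We normalize it by $\psi(e)=1$.
\end{enumerate}
Each $P_\nu$ is a positive contraction of $M$, with $\eps\circ P_\nu=\nu$ and
$P_\nu^n=P_{\nu^n}$. For $a\ge0$ we have $a\ge ae=\eps(a)e$. Hence, on positive
elements,
\begin{equation}\label{atom}
\psi\ge\eps,\qquad\text{and}\qquad \nu\ge\nu(e)\eps
\quad\text{for every normal state }\nu .
\end{equation}

Put $\|y\|_2=\psi(|y|^2)^{1/2}$ and $H=\{y\in M:\|y\|_2<\infty\}$. For $y\in H$
and any normal state $\nu$,
\[
\nu(|y|^2)=\eps\bigl(P_\nu(|y|^2)\bigr)\le\psi\bigl(P_\nu(|y|^2)\bigr)=\|y\|_2^2 .
\]
Taking the supremum over $\nu$ gives
\begin{equation}\label{norm}
\|y\|\le\|y\|_2 .
\end{equation}
By normality, $\|y\|_2^2=\sum_\alpha\|p_\alpha y\|_2^2$, and by \eqref{norm} every
square-summable family of blocks is bounded. So $H$ is a Hilbert space, namely
the Hilbert direct sum of the blocks. Also $\|p_\alpha\|_2\ge1$ by \eqref{norm},
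so $1\notin H$ when $M$ is infinite dimensional.

\section{The proof}

\begin{lemma}\label{var}
Let $\nu$ be a normal state. Then $P_\nu$ is a contraction of $H$, and for
$y\in H$,
\begin{align}
\nu\bigl(|y-\nu(y)1|^2\bigr)&\le\|y\|_2^2-\|P_\nu y\|_2^2,\label{first}\\
\nu(e)\,\|y-P_\nu y\|_2^2&\le\|y\|_2^2-\|P_\nu y\|_2^2.\label{second}
\end{align}
\end{lemma}

\begin{proof}
Let $D=\Gamma(y)-(P_\nu y)\otimes1$, and consider the variance
\[
v=(\id\otimes\nu)(|D|^2)=P_\nu(|y|^2)-|P_\nu y|^2 .
\]
Since $v\ge0$, (F3) shows that $P_\nu y\in H$ and
$\|y\|_2^2-\|P_\nu y\|_2^2=\psi(v)\ge0$. The maps $\eps\otimes\id$ and
$\id\otimes\eps$ are $*$-homomorphisms, and they send $D$ to $y-\nu(y)1$ and
$y-P_\nu y$ respectively. So \eqref{atom} gives
\[
\psi(v)\ge\eps(v)=\nu\bigl(|y-\nu(y)1|^2\bigr),
\qquad
v\ge\nu(e)\,(\id\otimes\eps)(|D|^2)=\nu(e)\,|y-P_\nu y|^2 .
\]
The first inequality is \eqref{first}. Applying $\psi$ to the second gives
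\eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $P=P_\mu$, and let $I$ be the identity operator.

\smallskip
\emph{Step 1: $(I-P)H$ is dense in $H$.}
Let $y\in H$ be orthogonal to $(I-P)H$. Then
$\|Py\|_2^2=\|y\|_2^2+\|y-Py\|_2^2$, and $P$ is a contraction, so $Py=y$. Thus
$\mu^n(y)=\eps(P^ny)=\eps(y)$, and \eqref{first} with $\nu=\mu^n$ gives
\begin{equation}\label{const}
\mu^n\bigl(|y-\eps(y)1|^2\bigr)=0\qquad(n\ge1).
\end{equation}
By irreducibility $y=\eps(y)1$. Since $1\notin H$, we get $y=0$.

\smallskip
\emph{Step 2: convergence in $H$.}
By irreducibility, $\mu^k(e)>0$ for some $k\ge1$. For $y\in H$ the sequence
$\|P^ny\|_2$ is nonincreasing, hence convergent. Applying \eqref{second} to
$\mu^k$ and $P^ny$ therefore gives
\[
\mu^k(e)\,\|P^n(I-P^k)y\|_2^2\le\|P^ny\|_2^2-\|P^{n+k}y\|_2^2\longrightarrow0 .
\]
Put $S=I+P+\dots+P^{k-1}$, so that $I-P^k=S(I-P)$. We have shown that
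$\|P^nSx\|_2\to0$ for $x\in(I-P)H$. The operators $P^nS$ have norm at most $k$ on
$H$, so the same holds on the closure of $(I-P)H$, which is $H$.

\smallskip
\emph{Step 3: positivity.}
If $0\le x\in c_{00}(\G)$, then $x\in H$ and $0\le P^nx\le P^nSx$. By
\eqref{norm},
\[
\|P^nx\|\le\|P^nSx\|\le\|P^nSx\|_2\longrightarrow0 .
\]
Such elements $x$ span a dense subspace of $c_0(\G)$, and each $P^n$ is
contractive in the operator norm. Hence $\|x\star\mu^n\|=\|P^nx\|\to0$ for all
$x\in c_0(\G)$.
\end{proof}

\section{A by-product: reducible states}\label{extra}

The same argument decides the question for every walk that can return to the
identity.

\begin{proposition}
Let $\mu$ be a normal state on a discrete quantum group, with $\mu^k(e)>0$ for
some $k\ge1$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] There is a central projection $p\in c_{00}(\G)$ with $\mu^n(p)=1$ for
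all $n\ge1$.
\item[(ii)] $\|x\star\mu^n\|\to0$ for all $x\in c_0(\G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P=P_\mu$. If (i) holds, then $\|P^np\|\ge\eps(P^np)=1$, so (ii) fails.

Suppose that (i) fails. Let $y\in H$ be orthogonal to $(I-P)H$, and put
$c=\eps(y)$. Equation \eqref{const} still holds, because its proof did not use
irreducibility. If $c\ne0$, then \eqref{norm} gives a central projection
$p\in c_{00}(\G)$ with $\|(1-p)y\|\le|c|/2$. Then
$|y-c1|^2\ge\frac14|c|^2(1-p)$, and \eqref{const} implies (i), a contradiction.
So $\langle y,e\rangle=\psi(ey)=c=0$. Thus $e$ lies in the closure of $(I-P)H$,
and Steps 2 and 3 give $\|P^ne\|\to0$.

It remains to pass from $e$ to other elements. For finite $F\subset A$, put
$\psi_F=\sum_{\alpha\in F}\psi(p_\alpha\,\cdot\,)$ and
$L_F=(\psi_F\otimes\id)\Gamma$. The map $L_F$ is bounded and positive, and it
commutes with $P$ by coassociativity. For every normal state $\nu$, as $F$
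increases,
\[
\nu(L_Fe)=\psi_F(P_\nu e)\longrightarrow\psi(P_\nu e)=1 .
\]
So $L_Fe\to1$ in norm on each block. Given $\alpha$, choose $F$ with
$p_\alpha\le2L_Fe$. For $0\le x\le p_\alpha$ we then have
$\|P^nx\|\le2\|L_FP^ne\|\to0$. As $\alpha$ varies these elements span
$c_{00}(\G)$, and (ii) follows.
\end{proof}

The return hypothesis cannot be omitted. For $\mu=\delta_1$ on $\mathbb Z$, the
example in \cite[Remark 2]{K}, both (i) and (ii) fail.

\end{document}
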